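\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^{d}\mathrm{CQB}}

\begin{document}
\title[Cross quadratic bisectional curvature]{K\"ahler $C$-spaces and cross quadratic bisectional curvature in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold of dimension at most three with nonnegative cross quadratic bisectional curvature and positive dual curvature is biholomorphic to a K\"ahler $C$-space. Together with an example of Li and Petersen, this decides the K\"ahler part of a conjecture of Ni and Zheng in every dimension. We also prove the K\"ahler-Einstein part of their conjecture in dimensions at most four.
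\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $(M^n,g)$ be a connected K\"ahler manifold of complex dimension $n$ and let $T=T^{1,0}_xM$. For a unitary frame $e_i$ at $x$ and $A=\sum A_{ik}e_i\otimes e_k\in T\otimes T$, put
\begin{equation}\label{Q}
Q^{\pm}(A)=\sum_{i,j,k}R_{i\bar j}A_{ik}\overline{A_{jk}}\ \pm\sum_{i,j,k,l}R_{i\bar jk\bar l}A_{ik}\overline{A_{jl}}.
\end{equation}
The Hermitian form $Q^-$ is the {\it cross quadratic bisectional curvature} and $Q^+$ is its {\it dual}. Both were introduced by Ni \cite{Ni}. We write $\CQB\ge0$ if $Q^-$ is positive semidefinite at every point, and $\CQB>0$ (respectively $\dCQB>0$) if $Q^-$ (respectively $Q^+$) is positive definite at every point.

These conditions were proposed as a way of recognizing the {\it K\"ahler $C$-spaces}, that is, the rational homogeneous manifolds $G/P$. Bisectional curvature cannot do this. By the theorems of Mori, Siu-Yau and Mok \cite{Mori,SY,Mok}, a compact simply connected K\"ahler manifold with nonnegative bisectional curvature is biholomorphic to a Hermitian symmetric space. In contrast, the homogeneous K\"ahler-Einstein metric of every K\"ahler $C$-space has $\CQB\ge0$ and $\dCQB>0$. This was checked for several families in \cite{Ni,NZ} and proved in general by Li and Petersen \cite{LP}. Ni and Zheng \cite[Conjecture 1.9]{NZ} proposed the converse.

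\begin{conj}\label{conj}
Let $(M^n,g)$ be a compact K\"ahler manifold with $\CQB\ge0$ and $\dCQB>0$.
\begin{itemize}
\item[(1)] $M$ is biholomorphic to a K\"ahler $C$-space.
\item[(2)] If $g$ is Einstein, then $(M,g)$ is a K\"ahler $C$-space with a homogeneous metric.
\end{itemize}
\end{conj}

Li and Petersen \cite[Theorem 1.3]{LP} found a counterexample to (1) with $n=4$, one with $n=5$ and $\CQB>0$, and a counterexample to (2) with $n=13$. Taking products with projective spaces shows that (1) fails for all $n\ge4$. We settle the remaining dimensions. Below, $Q^n$ is the smooth quadric and $F$ is the manifold of complete flags in $\mathbb C^3$.

\begin{thm}\label{main3}
Let $(M^n,g)$, $1\le n\le3$, be a compact K\"ahler manifold with $\CQB\ge0$ and $\dCQB>0$. Then $M$ is biholomorphic to $Q^3$, to $F$, or to a product of projective spaces. Hence Conjecture \ref{conj}(1) is true if and only if $n\le 3$.
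\end{thm}

For Einstein metrics the conjecture survives in the first dimension where (1) fails.

\begin{thm}\label{main4}
Let $(M^n,g)$ be a compact K\"ahler-Einstein manifold with $\CQB\ge0$ and $\dCQB>0$.
\begin{itemize}
\item[(i)] For any $n$, either $M$ is the total space of a smooth $\PP^1$-fibration, or $-K_M\cdot C\ge3$ for every rational curve $C\subset M$.
\item[(ii)] If $n\le4$, then $M$ is a K\"ahler $C$-space and $g$ is homogeneous.
\end{itemize}
\end{thm}

Our results do not decide Conjecture \ref{conj}(2) for $5\le n\le12$. We also show that the quintic del Pezzo fourfold is the only nonhomogeneous fourfold which could have $\CQB>0$ and $\dCQB>0$ (Corollary \ref{c-list}), but we do not know whether it carries such a metric.

The proofs go as follows. As in the work of Ni, Wang and Zheng on orthogonal Ricci curvature \cite{NWZ}, we integrate $Q^-(e\otimes e)$ over a rational curve with unit tangent vector $e$. This shows that the curve has anticanonical degree at least two, and that in degree two $e\otimes e$ lies in the kernel of $Q^-$. When two such directions come together, the kernel acquires a second tensor, and this determines several components of the curvature. In dimension three these components give a contradiction on the two nonhomogeneous manifolds which classification and vanishing theorems leave open. In the Einstein case, curves of degree two are fibers of $\PP^1$-fibrations. For fourfolds without such curves we bound the Fano index from below by applying the Hodge index theorem to a surface of rational curves through two general points.

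In \S\ref{s-basic} we collect the facts on $Q^\pm$ and on rational curves that hold in all dimensions, and prove Theorem \ref{main4}(i). Theorem \ref{main3} is proved in \S\ref{s-three}, and Theorem \ref{main4}(ii) in \S\ref{s-four}.

\section{basic facts}\label{s-basic}

\subsection{The conditions $\CQB\ge0$ and $\dCQB>0$}

We regard $\Ric$ as a self-adjoint endomorphism of $T$, and define a self-adjoint endomorphism $\RR$ of $T\otimes T$ by
$$
\langle \RR(X\otimes Z),Y\otimes W\rangle=R(X,\bar Y,Z,\bar W).
$$
Its image consists of symmetric tensors, and $Q^\pm$ is the form of $\Ric\otimes1\pm\RR$. Write $B(e,f)=R(e,\bar e,f,\bar f)$ and $r(e)=\langle\Ric e,e\rangle$. For orthonormal $e,f$,
\begin{equation}\label{e-Q}
\begin{split}
Q^-(e\otimes e)&=r(e)-B(e,e),\\
Q^\pm(e\otimes f+f\otimes e)&=r(e)+r(f)\pm4B(e,f).
\end{split}
\end{equation}

The following facts are known, see \cite{Ni,NZ}.

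\begin{lma}\label{l-basic}
Let $M$ be compact with $\CQB\ge0$ and $\dCQB>0$.
\begin{itemize}
\item[(a)] $\Ric>0$. In particular $M$ is Fano and simply connected.
\item[(b)] $H^q(M,TM)=0$ for $q\ge1$.
\item[(c)] A product of two such manifolds has $\CQB\ge0$ and $\dCQB>0$.
\end{itemize}
\end{lma}
\begin{proof}
For (a), add $Q^+$ and $Q^-$. By \eqref{Q}, $\dCQB>0$ says that $TM\otimes K_M^{-1}$ is Nakano positive, so (b) is Nakano's vanishing theorem. On a product, $\Ric\otimes1$ and $\RR$ preserve the four summands of $(T'\oplus T'')\otimes(T'\oplus T'')$, and $\RR$ vanishes on the two mixed ones. So (c) follows from (a).
\end{proof}

Suppose $\CQB\ge0$. Call a symmetric tensor $A$ {\it null} if $Q^-(A)=0$. Since $Q^-$ is semidefinite, this is equivalent to $(\Ric\otimes1)A=\RR A$. Thus the null tensors at a point form a linear subspace. A limit of null tensors at varying points is null.

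\begin{lma}\label{l-null}
Suppose $\CQB\ge0$, and let $e$ be a unit vector with $e\otimes e$ null. Put $r=r(e)$.
\begin{itemize}
\item[(a)] $\Ric e=re$ and $B(e,e)=r$.
\item[(b)] If $f\perp e$ is a unit vector and $e\otimes f+f\otimes e$ is null, then $\Ric f=rf$ and $B(e,f)=r/2$.
\end{itemize}
\end{lma}
\begin{proof}
If $A$ is null, then $(\Ric\otimes1)A=\RR A$ is symmetric. For $A=e\otimes e$ this says that $\Ric e$ is a multiple of $e$. In (b) it says that $re\otimes f+\Ric f\otimes e$ is symmetric, so $\Ric f-rf$ is a multiple of $e$. This vector is also orthogonal to $e$, hence zero. The values of $B$ now follow from \eqref{e-Q}.
\end{proof}

\subsection{Rational curves}

Let $X$ be a Fano manifold of dimension $n$. A {\it rational curve} is a nonconstant holomorphic map $u:\PP^1\to X$. Its {\it degree} is $\deg u^*TX$, and it is {\it free} if $u^*TX$ is globally generated. Let $\MM_k(d)$ be the projective moduli space of stable maps to $X$ of genus zero and degree $d$ with $k$ marked points. We use the following standard facts, see \cite{Mori,Kollar,FP}.

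\begin{itemize}
\item[(R1)] Every rational curve is numerically equivalent to a sum of rational curves of degree at most $n+1$.
\item[(R2)] A complete family of irreducible and reduced rational curves through two distinct fixed points has only finitely many members.
\item[(R3)] Given $d$, every rational curve of degree at most $d$ through a general point of $X$ is free.
\item[(R4)] Every component of $\MM_k(d)$ has dimension at least $d+n-3+k$. At a stable map without automorphisms whose components are free, $\MM_k(d)$ is smooth of this dimension, and the smoothing parameters of the nodes are part of a system of local coordinates.
\end{itemize}

The next lemma is the equality case of an argument in \cite{NWZ}.

\begin{lma}\label{l-degree}
If $\CQB\ge0$, then every rational curve $u:\PP^1\to M$ has degree at least $2$. If the degree is $2$, then $u$ is an immersion, and $e\otimes e$ is null for each of its tangent vectors $e$.
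\end{lma}
\begin{proof}
Let $L\subset u^*TM$ be the line subbundle generically spanned by $du$, and let $e$ denote a unit vector in $L$. Then $\deg L=2+m$, where $m$ is the number of zeros of $du$. Let $\omega$ be the K\"ahler form. Since curvature decreases in subbundles,
$$
2\pi(\deg u^*TM-2-m)\ \ge\ \int_{\PP^1}\big(r(e)-B(e,e)\big)\,u^*\omega .
$$
The integrand is $Q^-(e\otimes e)\ge0$, and the lemma follows.
\end{proof}

We say that a Fano manifold satisfies $(*)$ if all its rational curves have degree at least $2$, and all those of degree $2$ are free.

\begin{lma}\label{l-fibration}
If $X$ satisfies $(*)$, then every rational curve of degree $2$ is a fiber of a smooth $\PP^1$-fibration $X\to Y$ over a projective manifold.
\end{lma}
\begin{proof}
There are no curves of degree $1$, so every $u\in\MM_0(2)$ has irreducible domain and is birational onto its image. It is free and $du\ne0$, so $u^*TX\cong\OO(2)\oplus\OO^{n-1}$. Hence each connected component $Y$ of $\MM_0(2)$ is a projective manifold of dimension $n-1$, its universal curve $U\to Y$ is a smooth $\PP^1$-fibration, and the evaluation map $U\to X$ is \'etale. As $X$ is simply connected, $U\cong X$.
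\end{proof}

\begin{prop}\label{p-KE}
A compact K\"ahler-Einstein manifold with $\CQB\ge0$ and $\dCQB>0$ satisfies $(*)$. In particular, Theorem \ref{main4}(i) holds.
\end{prop}
\begin{proof}
Write $\Ric=\mu>0$. By Lemma \ref{l-degree}, all rational curves have degree at least $2$, and a curve $u$ of degree $2$ is an immersion. Its normal bundle $N$ has degree $0$. Let $L$ be a quotient line bundle of $N$, and let $v$ be a unit vector orthogonal to the kernel of $u^*TM\to L$. Then $v$ is orthogonal to the unit tangent vector $e$, so $B(e,v)>-\mu/2$ by \eqref{e-Q}. Since curvature increases in quotients,
$$
2\pi\deg L\ \ge\ \int_{\PP^1}B(e,v)\,u^*\omega\ >\ -\frac12\int_{\PP^1}\mu\,u^*\omega=-2\pi .
$$
So $N$ has no summand of negative degree, and $u$ is free. The last assertion follows from Lemma \ref{l-fibration}.
\end{proof}

\section{K\"ahler threefolds}\label{s-three}

By the classification of Fano threefolds and the existence of lines on those with $b_2=1$ (see \cite{IP,MM,Shokurov}), a Fano threefold without rational curves of degree $1$ is one of
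\begin{equation}\label{list}
\PP^3,\quad Q^3,\quad F,\quad \PP^1\times\PP^2,\quad(\PP^1)^3,\quad V_7,\quad V_1,\dots,V_5 .
\end{equation}
Here $V_7$ is the blow-up of $\PP^3$ at a point. For $d\le5$, $V_d$ is a del Pezzo threefold with $\operatorname{Pic}=\mathbb ZH$, $-K=2H$ and $H^3=d$. The first five manifolds are K\"ahler $C$-spaces, and we have to exclude the others.

\begin{lma}\label{l-frame}
Let $n=3$, $\CQB\ge0$ and $\dCQB>0$. Let $e,f,v$ be a unitary frame such that $e\otimes e$ and $e\otimes f+f\otimes e$ are null. Then
$$
B(e,v)=-\tfrac12r(e),\qquad r(v)>r(e)=r(f).
$$
\end{lma}
\begin{proof}
We have $r(e)=B(e,e)+B(e,f)+B(e,v)$. So Lemma \ref{l-null} gives both equalities. Then $0<Q^+(e\otimes v+v\otimes e)=r(v)-r(e)$ by \eqref{e-Q}.
\end{proof}

\subsection{The spaces $V_1,\dots,V_4$}

\begin{lma}\label{l-V4}
For $d\le4$, $V_d$ has no K\"ahler metric with $\CQB\ge0$ and $\dCQB>0$.
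\end{lma}
\begin{proof}
On $V_d$ we have $c_1^3=8d$, $c_1c_2=24$ and $c_3=4-b_3$. By Riemann-Roch,
$$
\chi(TV_d)=\tfrac12c_1^3-\tfrac{19}{24}c_1c_2+\tfrac12c_3=4d-17-\tfrac12b_3<0 .
$$
This is incompatible with Lemma \ref{l-basic}(b).
\end{proof}

\subsection{The space $V_7$}

\begin{lma}\label{l-V7}
$V_7$ has no K\"ahler metric with $\CQB\ge0$ and $\dCQB>0$.
\end{lma}
\begin{proof}
Suppose it has one. The exceptional divisor $E\cong\PP^2$ has normal bundle $\OO(-1)$, so its lines have degree $2$. Fix $x\in E$. By Lemma \ref{l-degree}, $w\otimes w$ is null for every $w\in T_xE$. Hence every symmetric tensor on $T_xE$ is null. Take a unitary frame $e,f,v$ with $e,f\in T_xE$. Lemma \ref{l-frame} applies to $(e,f,v)$ and to $(f,e,v)$, and gives
$$
Q^-(v\otimes v)=B(e,v)+B(f,v)=-r(e)<0,
$$
a contradiction.
\end{proof}

\subsection{The space $V_5$}

The threefold $V_5\subset\PP^6$ is a linear section of $Gr(2,5)$, and its lines have degree $2$. By Furushima and Nakayama \cite{FN}, exactly three lines pass through each point of a dense open set, and there is a curve through each point of which exactly one line passes.

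Three distinct lines through a point have linearly independent directions. Otherwise they would lie in a plane, and this plane would lie in $V_5$ because $V_5$ is an intersection of quadrics. But every surface in $V_5$ has projective degree divisible by $5$.

\begin{lma}\label{l-V5}
$V_5$ has no K\"ahler metric with $\CQB\ge0$ and $\dCQB>0$.
\end{lma}
\begin{proof}
Suppose it has one. Let $x$ lie on exactly one line, with unit tangent vector $e$. Choose points $x_j\to x$, each lying on three lines, with unit tangent vectors $a_j,b_j,c_j$. Every limit of these lines is a line through $x$. So, after adjusting phases, $a_j$, $b_j$ and $c_j$ all converge to $e$.

By Lemmas \ref{l-degree} and \ref{l-null}(a), $a_j,b_j,c_j$ are eigenvectors of $\Ric$. For large $j$ no two of them are orthogonal, so they have the same eigenvalue. They form a basis, so $\Ric$ is a multiple of the identity at $x_j$. By continuity the same holds at $x$.

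We may choose the phase of $b_j$ so that $b_j=\cos\theta_j\,a_j+\sin\theta_j\,f_j$, where $f_j\perp a_j$ is a unit vector, $\theta_j>0$ and $\theta_j\to0$. The tensor
$$
\frac{b_j\otimes b_j-\cos^2\theta_j\,a_j\otimes a_j}{\sin\theta_j}
=\cos\theta_j(a_j\otimes f_j+f_j\otimes a_j)+\sin\theta_j\,f_j\otimes f_j
$$
is null. Along a subsequence, $f_j$ converges to a unit vector $f\perp e$. Then $e\otimes e$ and $e\otimes f+f\otimes e$ are null. By Lemma \ref{l-frame}, $\Ric$ is not a multiple of the identity at $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemmas \ref{l-basic} and \ref{l-degree}, $M$ is Fano and has no rational curve of degree $1$. If $n=1$ it is $\PP^1$. If $n=2$ it is a del Pezzo surface without $(-1)$-curves, hence $\PP^2$ or $\PP^1\times\PP^1$. If $n=3$, apply \eqref{list} and Lemmas \ref{l-V4}--\ref{l-V5}.

By \cite[Theorem 1.3(2)]{LP}, there is a nonhomogeneous fourfold $X$ with $\CQB\ge0$ and $\dCQB>0$. By Lemma \ref{l-basic}(c), $X\times\PP^{n-4}$ is a counterexample to Conjecture \ref{conj}(1) for each $n\ge4$.
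\end{proof}

\section{K\"ahler-Einstein fourfolds}\label{s-four}

\subsection{Fourfolds with a rational curve of degree two}

A Fano threefold satisfying $(*)$ is a K\"ahler $C$-space. Indeed it appears in \eqref{list}. It is not $V_7$, since lines in the exceptional divisor are not free. It is not $V_d$ with $d\le5$, by Lemma \ref{l-fibration}, since these have $b_2=1$ and contain lines.

We will use three known results.
\begin{itemize}
\item[(B1)] A rank two bundle on $\PP^2$, $\PP^3$ or $Q^3$ which is $\OO(a)^{\oplus2}$ on every line is $\OO(a)^{\oplus 2}$ \cite[Proposition 1.2]{AW}.
\item[(B2)] A rank two bundle on $\PP^3$ with the same splitting type on every line is a sum of line bundles \cite{VdV}.
\item[(B3)] A Fano manifold whose elementary contractions are all smooth $\PP^1$-fibrations is a complete flag manifold $G/B$ \cite{OSWW}.
\end{itemize}

\begin{lma}\label{l-two}
Let $X$ be a Fano fourfold which satisfies $(*)$ and has a rational curve of degree $2$. Then $X$ is a K\"ahler $C$-space or the blow-up of $\PP^4$ at a point.
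\end{lma}
\begin{proof}
Lemma \ref{l-fibration} gives a smooth $\PP^1$-fibration $\pi:X\to Y$. The threefold $Y$ is Fano, being the image of a Fano manifold under a smooth morphism \cite{KMM}.

Let $h$ be a rational curve of degree $d$ in $Y$. The pullback of $\pi$ by $h$ is a Hirzebruch surface, whose minimal section has self-intersection $-m(h)\le0$. This section is a rational curve $\tilde h$ in $X$ of degree $d-m(h)$. Hence
\begin{equation}\label{e-m}
0\le m(h)\le d-2 .
\end{equation}
If $d=2$, then $m(h)=0$ and $\tilde h$ is free, so $h$ is free. Thus $Y$ satisfies $(*)$ and is one of the first five manifolds in \eqref{list}. In particular $Y$ is rational and has trivial Brauer group, so $X=\PP(\mathcal E)$ for a rank two bundle $\mathcal E$.

{\bf Case 1} ($Y=\PP^1\times S$, with $S=\PP^2$ or $\PP^1\times\PP^1$). By \eqref{e-m}, $m=0$ on the curves $\PP^1\times\{s\}$. So, up to a twist, $\mathcal E$ is pulled back from $S$. Then $X=\PP^1\times X'$, where $X'$ is a Fano threefold satisfying $(*)$. Hence $X$ is a K\"ahler $C$-space.

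{\bf Case 2} ($Y=F$). By \eqref{e-m}, $m=0$ on the fibers of both projections $F\to\PP^2$. Up to a twist, $\mathcal E$ is the pullback of a bundle $\mathcal E'$ by the first projection. Every line in $\PP^2$ is the isomorphic image of a fiber of the second projection. So (B1) applies to $\mathcal E'$, and $X=\PP^1\times F$.

{\bf Case 3} ($Y=Q^3$ or $\PP^3$). Lines in $Y$ have degree $d=3$ or $4$ respectively. If $m(h)=d-2$ for some line $h$, then $\tilde h$ has degree $2$ and is a fiber of a second smooth $\PP^1$-fibration. Since $b_2(X)=2$, (B3) shows that $X$ is a K\"ahler $C$-space.

Otherwise $m\le d-3$ on every line. The parity of $m$ is fixed by $c_1(\mathcal E)$. So either $m=0$ on every line, and $X=\PP^1\times Y$ by (B1), or $Y=\PP^3$ and $m=1$ on every line. In the last case (B2) gives $X=\PP(\OO\oplus\OO(1))$, which is the blow-up of $\PP^4$ at a point.
\end{proof}

\subsection{Fourfolds without rational curves of degree two}

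The fourfolds with $b_2=1$ in this subsection also arise in \cite{NWZ}. To apply the classification by Fano index, we must pass from a bound on the degrees of rational curves to divisibility of $c_1$. Families of curves through two general points, which we use for this, appear in the numerical characterization of quadrics \cite{Miyaoka,DH}.

\begin{lma}\label{l-34}
Let $X$ be a Fano fourfold with $b_2=1$ whose rational curves all have degree at least $3$. Then $X$ does not contain rational curves of both degrees $3$ and $4$.
\end{lma}
\begin{proof}
Suppose it does. A stable map of degree $3$ or $4$ has a single nonconstant component. A stable map of degree $7$ has either one such component, or two of degrees $3$ and $4$. All these components are birational onto their images.

For $z\in X$, let $\HH_d(z)$ be the fiber of $\MM_1(d)\to X$ over $z$, and let $D_d(z)$ be the union of the curves in $\HH_d(z)$. By (R4), every component of $\HH_d(z)$ has dimension at least $d-2$. Let $d=3$ or $4$ and $\HH_d(z)\neq\emptyset$. Then (R2) gives
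\begin{equation}\label{e-dim}
\dim D_d(z)=\dim\HH_d(z)+1,
\end{equation}
and by (R3) and (R4) this equals $d-1$ if $z$ is general.

The curves of degree $4$ cover $X$. Otherwise, since $\dim\MM_1(4)\ge6$, some $\HH_4(z)$ would have dimension at least $3$, and \eqref{e-dim} would give $D_4(z)=X$. So $D_4(x)$ is a divisor for general $x$. It is ample because $b_2=1$.

\smallskip
{\bf Case 1} (the curves of degree $3$ do not cover $X$). Let $E$ be their union, a proper closed subset. By \eqref{e-dim}, $\dim\HH_3(z)\le2$ for every $z$. Since $\dim\MM_1(3)\ge5$, we get $\dim E=3$.

Fix a general point $x\notin E$. Every component of $D_4(x)$ contains $x$, so $E\not\subset D_4(x)$. Choose a curve $C$ of degree $3$ not contained in $D_4(x)$. It meets this ample divisor. So there is a reducible stable map $u\in\HH_7(x)$ having $C$ as a component. Let $\mathcal N$ be an irreducible component of $\HH_7(x)$ containing $u$. Then $\dim\mathcal N\ge5$.

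A reducible member of $\HH_7(x)$ is given by a member of $\HH_4(x)$, one of the finitely many points at which it meets $E$, and a curve of degree $3$ through that point. These depend on at most $2+2=4$ parameters. Hence the general member of $\mathcal N$ is irreducible, and the union $Z$ of the members of $\mathcal N$ is irreducible.

The universal curve over $\mathcal N$ has dimension at least $6$. So the members of $\mathcal N$ through any $y\in Z\setminus\{x\}$ form a complete family of positive dimension, and by (R2) one of them is reducible. Therefore $Z\subset D_4(x)\cup E$. But $Z\not\subset E$ because $x\in Z$, and $Z\not\subset D_4(x)$ because $C\subset Z$. This contradicts the irreducibility of $Z$.

\smallskip
{\bf Case 2} (the curves of degree $3$ cover $X$). Consider the evaluation map $\MM_2(7)\to X\times X$. For general $(x,y)$, no curve of degree $3$ or $4$ contains both points. So a stable map over $(x,y)$ is either irreducible, or has exactly two components, each with one marked point. It has no automorphisms, and its components are free by (R3).

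By (R4) and generic smoothness, there is a dense open set $W\subset X\times X$, invariant under exchange of the factors, with the following properties. Its preimage $\mathcal M$ is smooth of dimension $10$. The reducible maps form two disjoint smooth divisors $\Delta_3,\Delta_4\subset\mathcal M$, indexed by the degree of the component carrying the first marked point. Each of $\mathcal M$, $\Delta_3$, $\Delta_4$ is smooth and proper over $W$.

The surface $D_3(x)$ meets the ample divisor $D_4(y)$, so $\Delta_3\ne\emptyset$. Let $\mathcal M_0$ be a connected component of $\mathcal M$ meeting $\Delta_3$. For an irreducible map $u$ in $\mathcal M_0$, the set
$$
\{(p,q)\in\PP^1\times\PP^1:(u(p),u(q))\in W\}
$$
is connected and symmetric. Hence exchanging the marked points preserves $\mathcal M_0$, and $\mathcal M_0$ meets $\Delta_4$ as well. Let $\mathcal M_0\to W'\to W$ be the Stein factorization. Then $W'$ is a connected \'etale cover of $W$. Both $\Delta_3\cap\mathcal M_0$ and $\Delta_4\cap\mathcal M_0$ are smooth and proper over $W'$, so both map onto it. Thus a fiber $S$ of $\mathcal M_0\to W'$ is a connected smooth projective surface, and $\Delta=S\cap(\Delta_3\cup\Delta_4)$ is a smooth {\it disconnected} curve.

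We claim that $\Gamma^2>0$ for every component $\Gamma$ of $\Delta$. The universal curve $\mathcal C\to S$ has smooth total space by (R4). Let $\sigma_1,\sigma_2$ be its marked sections and $N_1,N_2$ their normal bundles. Let $P\subset\mathcal C$ be the divisor over $\Delta$ formed by the components carrying the second marked point. The divisor $\sigma_1-\sigma_2-P$ has degree zero on every component of every fiber, so its line bundle is pulled back from $S$. Comparing its restrictions to $\sigma_1$ and $\sigma_2$ gives the standard relation
\begin{equation}\label{e-psi}
\Delta\equiv-N_1-N_2 .
\end{equation}

Over $\Gamma$, the universal curve is a union of two ruled surfaces $\Sigma_1,\Sigma_2$. The surface $\Sigma_i$ has a section $s_i=\sigma_i|_\Gamma$ with $s_i^2=N_i\cdot\Gamma$, and this section is mapped to a point of $X$. Let $H_i$ be the pullback of $-K_X$ to $\Sigma_i$, let $\ell_i$ be a ruling, and put $d_i=H_i\cdot\ell_i>0$. Since $H_i\cdot s_i=0$,
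$$
H_i\equiv d_i\big(s_i-(s_i^2)\ell_i\big),\qquad H_i^2=-d_i^2\,s_i^2 .
$$
So $s_i^2\le0$, with equality only if the image of $\Sigma_i$ in $X$ is a curve. The two images cannot both be curves: they would be distinct, having degrees $3$ and $4$, and only finitely many points of $S$ could have them as components. By \eqref{e-psi}, $\Gamma^2=\Delta\cdot\Gamma=-s_1^2-s_2^2>0$, as claimed.

Thus $S$ contains two disjoint curves of positive self-intersection. This contradicts the Hodge index theorem.
\end{proof}

\begin{prop}\label{p-index}
Let $X$ be a Fano fourfold whose rational curves all have degree at least $3$. Then $X$ is $\PP^4$, $Q^4$, $\PP^2\times\PP^2$, or a fourfold of index $3$ with $b_2=1$.
\end{prop}
\begin{proof}
Let $\iota\ge3$ be the least degree of a rational curve. By \cite{BCDD}, $b_2(\iota-1)\le4$, with equality only for $(\PP^{\iota-1})^{b_2}$. So either $X=\PP^2\times\PP^2$ or $b_2=1$. Assume the latter.

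A rational curve of degree $5$ cannot degenerate to a reducible or multiple curve, so its deformations form an unsplit family. A projective $n$-fold with an unsplit family of rational curves of degree $n+1$ is $\PP^n$ \cite{CMS}. So we may assume that there is no curve of degree $5$. By (R1) and Lemma \ref{l-34}, $\iota$ is then $3$ or $4$ and divides the degree of every rational curve.

By H\"oring and Voisin \cite{HV}, the group $H_2(X,\mathbb Z)$ of a Fano fourfold is generated by classes of curves. By Tian and Zong \cite{TZ}, every curve on a rationally connected projective manifold is rationally equivalent to an integral combination of rational curves. Since $X$ is rationally connected \cite{KMM} and simply connected, $c_1(X)$ is divisible by $\iota$ in $H^2(X,\mathbb Z)$. So $X$ has index $\iota$. If $\iota=4$, then $X=Q^4$ by the Kobayashi-Ochiai theorem, see \cite{IP}.
\end{proof}

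By Fujita's classification (see \cite{IP}), a Fano fourfold of index $3$ with $b_2=1$ is a sextic in $\PP(1,1,1,1,2,3)$, a double cover of $\PP^4$ branched along a quartic, a cubic, an intersection of two quadrics, or the quintic del Pezzo fourfold $W_5=Gr(2,5)\cap\PP^7$. The first four types have nontrivial deformations, so $H^1(TX)\neq0$ for them. Lemmas \ref{l-basic}(b) and \ref{l-degree} now give the following.

\begin{cor}\label{c-list}
Let $M$ be a compact K\"ahler fourfold with $\CQB\ge0$ and $\dCQB>0$. Suppose that $M$ has no rational curve of degree $2$, which is the case if $\CQB>0$. Then $M$ is $\PP^4$, $Q^4$, $\PP^2\times\PP^2$ or $W_5$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main4}(ii)]
For $n\le3$, $M$ is a K\"ahler $C$-space by Theorem \ref{main3}. Let $n=4$. By Proposition \ref{p-KE}, Lemma \ref{l-two} and Corollary \ref{c-list}, $M$ is a K\"ahler $C$-space, the blow-up of $\PP^4$ at a point, or $W_5$. The automorphism group of the blow-up is a proper parabolic subgroup of $PGL_5(\mathbb C)$, so it is not reductive. Neither is that of $W_5$ \cite{PV}. By Matsushima's theorem \cite{Matsushima}, these two manifolds have no K\"ahler-Einstein metric.

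So $M$ is a K\"ahler $C$-space. By the uniqueness theorem of Bando and Mabuchi \cite{BM}, $g$ agrees with the homogeneous K\"ahler-Einstein metric up to scaling and an automorphism.
\end{proof}

\end{document}
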